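\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\NP}{\textsf{NP}}
\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Two colours vs.~few colours in dense digraphs:\\ A polynomial threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dicolouring of a digraph is a partition of its vertices into acyclic sets. Given a digraph that is promised to be $2$-dicolourable and has independence number at most $\alpha$, how many colours does a polynomial-time algorithm need? The known upper bound was exponential in $\alpha$, and the known lower bound did not grow with $\alpha$. We show that the answer is $\alpha^{\Theta(1)}$ unless $\textsf{P}=\NP$. For every fixed $\alpha$, a dicolouring with $O(\alpha^{42})$ colours can be found in polynomial time, and for every large fixed $\alpha$ it is \NP-hard to find one with $\frac34\alpha^{1/5}$ colours.
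\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $D$ be a digraph, and consider the following question:
\begin{center}
\emph{Can the vertices be coloured red and blue so that\\ no directed cycle is monochromatic?}
\end{center}
This is the case $c=2$ of the \emph{$c$-dicolouring} problem, which goes back to Neumann-Lara~\cite{NL82}. Unlike its undirected counterpart, it is \NP-hard~\cite{BFJKM04}, and it stays so for tournaments~\cite{CHZ07}. Suppose, then, that we are \emph{promised} a positive answer and may use more colours. How many do we need?

The promise gives some information at once. Take two vertices $x,y$, and suppose that the vertices $z$ with $x\to z\to y$ span a cycle. That cycle contains both colours. Hence, if $x$ and $y$ have the same colour, there is a monochromatic path from $x$ to $y$, and adding the arc $x\to y$ does no harm. If the opposite arc is also present, we learn that $x$ and $y$ have different colours. Constraints of this last kind form a bipartite graph, so we can satisfy all of them by doubling the number of colours. Klingelhoefer and Newman~\cite{KN24} combined this observation with a decomposition along a shortest path to colour $2$-dicolourable tournaments with ten colours. They also proved that using three colours is \NP-hard.

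For arbitrary $2$-dicolourable digraphs on $n$ vertices, the known guarantee is only $2\sqrt n$ colours~\cite{CGKNT26}. The standard parameter that interpolates between tournaments and arbitrary digraphs is the \emph{independence number}, the largest size of a set of vertices that spans no arc. Tournaments have independence number $1$, and digraphs for which it is bounded are often called \emph{dense}~\cite{HLNT19}. Let $c(\alpha)$ be the least $c$ such that some polynomial-time algorithm finds a $c$-dicolouring of every $2$-dicolourable digraph with independence number at most $\alpha$. Chalermsook, Gahlawat, Klingelhoefer, Newman, and Tang~\cite{CGKNT26} extended the tournament algorithm to dense digraphs. To the best of our knowledge, the bounds available so far were
\[
4\leq c(\alpha)\leq 2^{O(\alpha)},
\]
where the lower bound assumes $\textsf{P}\neq\NP$ and comes from tournaments. These bounds are consistent with every behaviour from constant to exponential.

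We show that the growth is polynomial. Our first result is an algorithm.

\begin{restatable}{theorem}{mainalg}
\label{thm:alg}
There is a deterministic algorithm that, given $\alpha\geq 1$ and a $2$-dicolourable digraph with $n$ vertices and independence number at most $\alpha$, finds a dicolouring with $O(\alpha^{42})$ colours in time $n^{O(\alpha^2\log 2\alpha)}$.
\end{restatable}

Our second result shows that a polynomial dependence cannot be avoided.

\begin{restatable}{theorem}{mainhard}
\label{thm:hard}
Fix an integer $j\geq 3$. Given an oriented graph with independence number at most $4^j$, it is \NP-hard to distinguish whether it is $2$-dicolourable or every dicolouring of it uses at least $(4/3)^j$ colours.
\end{restatable}

For $j=\lfloor\log_4\alpha\rfloor$ we have $(4/3)^j>\frac34\alpha^{1/5}$. Thus the two theorems determine $c(\alpha)$ up to the value of the exponent.

\begin{corollary}
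If $\textsf{P}\neq\NP$, then $\frac34\alpha^{1/5}\leq c(\alpha)\leq O(\alpha^{42})$. In particular, $c(\alpha)=\alpha^{\Theta(1)}$.
\end{corollary}

We have not optimised the constants. The improvements are asymptotic in $\alpha$, and they do not affect the known bounds for tournaments.

The usual induction on the independence number passes to the non-neighbours of a vertex. This lowers $\alpha$ by one and multiplies the number of colours by a constant, which leads to an exponential bound. We instead reduce the independence number of one of the two unknown colour classes by a constant \emph{factor}, still at a constant-factor cost. The main obstacle is that a dense digraph naturally breaks into about $\alpha$ neighbourhoods, and giving each its own palette would already be too expensive. We overcome this with a merging lemma (Lemma~\ref{lem:merge}), which combines dicolourings of $2\alpha$ neighbourhoods while losing only a constant factor. We then compute a partial order that agrees with the unknown topological orders of both colour classes, and locate every vertex along a longest chain of this order. The vertices that can be located accurately are coloured periodically. The others induce a digraph to which the induction applies.

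\paragraph{Related work.}
The observation about pairs $x,y$ above is the \emph{heavy arc} argument of~\cite{KN24}, which in turn adapts an idea from hypergraph colouring~\cite{AKMR96,CF96}. Colouring periodically along a linear structure is also the method of~\cite{KN24}, where the structure is a shortest path. Chains of sets that are hard to colour appear in the work of Berger et al.\ on heroes~\cite{Berger13}, and in the proof by Harutyunyan, Le, Newman, and Thomass\'e~\cite{HLNT19} that dense digraphs without directed triangles have bounded dichromatic number. Our chains play a similar role, but they are defined by the failure of a recursive algorithm.

On the hardness side, arranging gadgets transitively to keep a digraph dense is a standard device, used for instance in~\cite{KN24}. Our reduction nests this device and starts from a theorem of Guruswami and Lee~\cite{GL18}, which strengthens the hardness of colouring $4$-uniform hypergraphs due to Guruswami, H{\aa}stad, and Sudan~\cite{GHS02}. Apart from the tractability of \textsc{2-Sat}, it is the only external result that our proofs need.

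\medskip
Section~\ref{sec:prelims} fixes notation and collects three simple lemmas. We prove Theorem~\ref{thm:alg} in Section~\ref{sec:alg} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:future} lists the questions that remain.

\section{Preliminaries}
\label{sec:prelims}

\paragraph*{Digraphs}
Digraphs are finite and loopless, and all cycles are directed. A \emph{digon} is a cycle of length $2$, and an \emph{oriented graph} is a digraph without digons. We identify a set of vertices with the subdigraph it induces. A set is \emph{acyclic} if it contains no cycle and \emph{stable} if it contains no arc. We write $\alpha(X)$ for the largest size of a stable subset of $X$. A \emph{$c$-dicolouring} is a partition into at most $c$ acyclic sets. Dicolourings restrict to subsets, and dicolourings of several sets give one of their union by using disjoint palettes.

The out- and in-neighbourhoods of $x$ are $N^+(x)$ and $N^-(x)$, and $N^\pm[x]=N^\pm(x)\cup\{x\}$. For a set $K$, we let $N^\pm(K)$ and $N^\pm[K]$ be the corresponding unions over $x\in K$. The \emph{middle set} of an ordered pair of vertices is
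\[
M(x,y)=N^+(x)\cap N^-(y).
\]

\paragraph*{Witnesses}
Fix an integer $\alpha\geq1$. A \emph{witness} for a digraph is a partition of its vertices into a \emph{red} set $R$ and a \emph{blue} set $B$ with $\alpha(R),\alpha(B)\leq\alpha$, together with a linear order on each of them such that every arc inside $R$ or inside $B$ goes forward. Its \emph{weight} is $\alpha(R)\,\alpha(B)$. A witness restricts to every induced subdigraph without an increase in weight. A $2$-dicolourable digraph with independence number at most $\alpha$ has a witness of weight at most $\alpha^2$.

Witnesses appear only in the analysis. However, a final segment of $R$ or $B$ has a short description, which an algorithm can find by exhaustive search.

\begin{lemma}
\label{lem:dominate}
Let $(R,B)$ be a witness.
\begin{enumerate}
\item For every final segment $T$ of $R$, there is a set $K$ with $|K|\leq\alpha$ and $N^+[K]\cap R=T$. The same holds for $B$.
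\item Every vertex set $X$ has subsets $K,K'$ of size at most $2\alpha$ with $X\subseteq N^+[K]\cap N^-[K']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $S\subseteq R$, repeatedly select the first remaining vertex of $S$ and delete it together with its out-neighbours. The selected vertices form a stable set $K\subseteq S$ with $S\subseteq N^+[K]$. If $S$ is a final segment, then $N^+[K]\cap R\subseteq S$, because arcs inside $R$ go forward. This proves (i). For (ii), apply the procedure to $X\cap R$ and to $X\cap B$, and then do the same with all arcs and both orders reversed.
\end{proof}

\paragraph*{Reduced digraphs}
The graph formed by the digons of a digraph with a witness is bipartite, since the ends of a digon have different colours. We can therefore split the vertices, in polynomial time, into two sets that induce oriented graphs. We call this \emph{splitting the digons}.

A digraph is \emph{reduced} if it is oriented and $M(x,y)$ is acyclic whenever $(x,y)$ is not an arc. This property is preserved by reversing all arcs.

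\begin{lemma}
\label{lem:reduce}
Given a digraph with a witness, we can add arcs and split the vertices into two sets, in polynomial time, so that both sets induce reduced digraphs and the witness remains valid with no larger weight.
\end{lemma}
\begin{proof}
As long as there are distinct $x,y$ such that $(x,y)$ is not an arc and $M(x,y)$ contains a cycle, add the arc $(x,y)$. The cycle contains both colours. So if $x$ and $y$ have the same colour, then some $z$ of that colour satisfies $x\to z\to y$, and the new arc goes forward. Adding arcs creates no new stable sets. When the process stops, split the digons. Middle sets only shrink on passing to an induced subdigraph, and $M(x,x)=\emptyset$ in an oriented graph.
\end{proof}

\paragraph*{Small sets}
Consider a digraph with a witness $(R,B)$, and put $a=\alpha(R)$. A vertex set $X$ is \emph{small} if
\[
\alpha(X\cap R)\leq 2a/3.
\]
For a vertex set $Y$, let $T(Y)$ be the longest final segment $T$ of $R$ such that $Y\cap T$ is small. These notions refer to the red class. Every statement about them has a blue counterpart, obtained by exchanging $R$ and $B$.

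The next lemma says that a union of out-neighbourhoods is essentially small \emph{before} the point after which a disjoint set becomes small.

\begin{lemma}
\label{lem:cut}
In a reduced digraph with a witness, let $U=N^+[x_1]\cup\dots\cup N^+[x_m]$ and let $Y$ be disjoint from $U$. There is a set $I\subseteq Y$ with $|I|\leq\alpha$ such that
\[
U\setminus\bigl(N^-(I)\cup T(Y)\bigr)
\]
is small. Moreover, for every $I\subseteq Y$, the set $U\cap N^-(I)$ is the union of the $m|I|$ acyclic sets $M(x_i,z)$ with $1\leq i\leq m$ and $z\in I$.
\end{lemma}
\begin{proof}
If $T(Y)=R$, take $I=\emptyset$. Otherwise, let $t$ be the last red vertex outside $T(Y)$. By maximality, $Y\cap(T(Y)\cup\{t\})$ contains a stable set $I$ with $|I|>2a/3$. As $I$ is red, $|I|\leq\alpha$.

Let $J$ be a red stable subset of $U\setminus(N^-(I)\cup T(Y))$. It is disjoint from $I$, and all its vertices precede those of $I$. So there is no arc from $I$ to $J$. There is no arc from $J$ to $I$ either, since $J$ avoids $N^-(I)$. Hence $I\cup J$ is stable and $|J|\leq a-|I|<a/3$.

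For the last assertion, let $z\in Y$. Then $(x_i,z)$ is not an arc, so $N^+[x_i]\cap N^-(z)=M(x_i,z)$, and this set is acyclic.
\end{proof}

\section{Polynomially many colours suffice}
\label{sec:alg}

This section is devoted to the algorithm.

\mainalg*

We derive the theorem from the following statement, which is suited to induction. Put $F_k=2\alpha^2\cdot 3000^k$.

\begin{proposition}
\label{prop:levels}
For every $k\geq0$, there is an algorithm $\Alg_k$ that takes any digraph on $n$ vertices, runs in time $n^{O((k+1)\alpha^2)}$, and either returns an $F_k$-dicolouring or reports failure. It succeeds whenever the digraph has a witness of weight less than $(3/2)^k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The input has a witness of weight at most $\alpha^2$. Run $\Alg_k$ with $k=\lfloor 2\log_{3/2}\alpha\rfloor+1$. Since $\log_{3/2}3000<20$, we have $F_k\leq 6000\,\alpha^{42}$.
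\end{proof}

It remains to prove Proposition~\ref{prop:levels}. A witness of weight less than $1$ has an empty colour class, so $\Alg_0$ only needs to test acyclicity. Let $k\geq1$, suppose that $\Alg_{k-1}$ is available, and write $F=F_{k-1}$. Note that $F\geq2\alpha^2$.

We describe $\Alg_k$ for inputs that have a witness of weight less than $(3/2)^k$. It checks every colouring that it produces, and it reports failure if a step cannot be carried out. Hence it is also correct on all other inputs.

By Lemma~\ref{lem:reduce}, we may work with reduced digraphs at the cost of doubling the number of colours. For the rest of the section, fix a reduced digraph $D$ with a witness $(R,B)$ of weight less than $(3/2)^k$, and put $a=\alpha(R)$. We shall find a $1465F$-dicolouring of $D$. We repeatedly use the following consequence of the induction hypothesis, together with its blue counterpart:
\begin{equation}
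\label{eq:small}
\text{$\Alg_{k-1}$ finds an $F$-dicolouring of every small set.}
\end{equation}

\subsection{Merging neighbourhoods}

The point of the next lemma is that the number of colours does not depend on the number of neighbourhoods.

\begin{lemma}[Merging]
\label{lem:merge}
Let $m\leq2\alpha$ and $X\subseteq N^+[x_1]\cup\dots\cup N^+[x_m]$. Given a $c$-dicolouring of each set $X\cap N^+[x_i]$, we can find a $2(c+3F)$-dicolouring of $X$ using $n^{O(\alpha^2)}$ steps and calls to $\Alg_{k-1}$. The same holds for in-neighbourhoods.
\end{lemma}
\begin{proof}
It suffices to treat out-neighbourhoods, as we can reverse all arcs and both orders. For $0\leq p\leq m$, let
\[
U_p=N^+[x_1]\cup\dots\cup N^+[x_p],\qquad T_p=T(X\setminus U_p),
\]
where $U_0=\emptyset$. The sets $X\setminus U_p$ decrease to $\emptyset$, so $T_0\subseteq T_1\subseteq\dots\subseteq T_m=R$. Let $I_p$ be given by Lemma~\ref{lem:cut} for $U_p$ and $X\setminus U_p$. Let $K_p$ be given by Lemma~\ref{lem:dominate} for $T_p$.

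Let $V_p$ be the set of $v\in X$ for which $p$ is the least index with $v\in N^+[K_p]$. These sets are disjoint and cover $X\cap R$. The red vertices of $V_p$ lie in $T_p$ and, if $p\geq1$, outside $T_{p-1}$.

We claim that each $V_p$ can be dicoloured with $c+3F$ colours once the sets $K_i$ and $I_i$ are known. The set $V_0$ is small. For $p\geq1$, the following four sets cover $V_p$.
\begin{itemize}
\item The set $V_p\setminus U_p$ is small, by the definition of $T_p$.
\item The set $V_p\cap N^+[x_p]$ has a given $c$-dicolouring.
\item The set $(V_p\cap U_{p-1})\setminus N^-(I_{p-1})$ is small, by Lemma~\ref{lem:cut}, since its red vertices avoid $T_{p-1}$.
\item The set $V_p\cap U_{p-1}\cap N^-(I_{p-1})$ is covered by at most $2\alpha^2\leq F$ explicit acyclic sets, again by Lemma~\ref{lem:cut}.
\end{itemize}
The claim follows from~\eqref{eq:small}. The same construction for the blue class gives disjoint sets $V'_0,\dots,V'_m$ that cover $X\cap B$, each with a $(c+3F)$-dicolouring.

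We now look for a partition $X=R^*\cup B^*$ such that
\begin{enumerate}
\item $R^*\subseteq\bigcup_pV_p$, and no arc inside $R^*$ goes from $V_p$ to $V_q$ with $p<q$;
\item $B^*\subseteq\bigcup_pV'_p$, and no arc inside $B^*$ goes from $V'_p$ to $V'_q$ with $p<q$.
\end{enumerate}
This is an instance of \textsc{2-Sat}. It is satisfied by $(X\cap R,X\cap B)$, because no arc inside a colour class leaves a final segment of that class. In any solution, every cycle inside $R^*$ lies in a single $V_p$. So one palette of $c+3F$ colours serves all the sets $R^*\cap V_p$, and a second palette serves $B^*$.

The algorithm tries all $n^{O(\alpha^2)}$ choices of the sets $K_p$, $I_p$ and of their blue counterparts. It stops when the construction produces a valid dicolouring with at most $2(c+3F)$ colours.
\end{proof}

\subsection{Ordering the vertices}

We next compute two relations on the vertices of $D$. Each records the failure of an attempt to colour a middle set.

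\begin{definition}
\label{def:ll}
Write $u\ll v$ if there are no sets $K\subseteq V(D)$ and $I\subseteq N^-(u)$, each of size at most $\alpha$, such that $\Alg_{k-1}$ succeeds on both
\[
M(u,v)\cap N^+[K]\qquad\text{and}\qquad M(u,v)\setminus\bigl(N^+[K]\cup N^-(I)\bigr).
\]
Let $\sqsubset$ be the transitive closure of $\ll$, and let $\sqsubseteq$ be its reflexive transitive closure.
\end{definition}

If $u\not\ll v$, we obtain a dicolouring of $M(u,v)$ with
\begin{equation}
\label{eq:notll}
2F+\alpha\leq3F-1
\end{equation}
colours. Indeed, the remaining vertices lie in $N^+[u]\cap N^-(I)$, which is a union of at most $\alpha$ acyclic sets by Lemma~\ref{lem:cut}. If $u\ll v$, we obtain information about the witness instead.

\begin{lemma}
\label{lem:order}
The relation $\sqsubset$ is a strict partial order. If $x\sqsubset y$ and $x,y$ have the same colour in the witness, then $x$ precedes $y$.
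\end{lemma}
\begin{proof}
For a vertex $u$, put $T_u=T(N^-(u))$. Suppose that $u\ll v$. Take $I$ from Lemma~\ref{lem:cut} for $U=N^+[u]$ and $Y=N^-(u)$, and take $K$ from Lemma~\ref{lem:dominate} for $T_u$. Then the second set in Definition~\ref{def:ll} is small. By~\eqref{eq:small}, the first one is not, which means that $M(u,v)\cap T_u$ is not small. On the other hand, $M(u,v)\cap T_v$ is small, since $M(u,v)\subseteq N^-(v)$. Hence there is a red vertex
\[
z\in T_u\setminus T_v\qquad\text{with}\qquad u\to z\to v.
\]
As final segments are nested, $T_v\subsetneq T_u$. So $\ll$ has no cycles, which proves the first assertion. The vertex $z$ also shows that
\begin{itemize}
\item if $u$ is red, then $u\notin T_v$;
\item if $v$ is red, then $v\in T_u$;
\item if both are red, then $u$ precedes $v$.
\end{itemize}
Now let $x=u_0\ll u_1\ll\dots\ll u_s=y$, with $x$ and $y$ red. If $s=1$, we are done. If $s\geq2$, then $x\notin T_{u_1}$ and $y\in T_{u_{s-1}}\subseteq T_{u_1}$, so $x$ precedes $y$. The argument for blue is the same.
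\end{proof}

Call a vertex $w$ \emph{detached} from a pair $(u,v)$ if $u\not\ll w$ and $w\not\ll v$.

\begin{definition}
\label{def:lll}
Write $u\lll v$ if $u\ll v$ and there is no set $I$ of at most $\alpha$ vertices, all detached from $(u,v)$, such that $\Alg_{k-1}$ succeeds on $M(u,v)\setminus(N^+[I]\cup N^-[I])$.
\end{definition}

\begin{lemma}
\label{lem:lll}
Let $u,v$ be vertices.
\begin{enumerate}
\item If $u\lll v$, then every red stable set of vertices detached from $(u,v)$ has size less than $a/3$.
\item Otherwise, we can find a $25F$-dicolouring of $M(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose that $I$ is such a stable set and $|I|\geq a/3$. Note that $|I|\leq\alpha$. Any red stable set outside $N^+[I]\cup N^-[I]$ can be added to $I$, so it has size at most $2a/3$. Thus $M(u,v)\setminus(N^+[I]\cup N^-[I])$ is small, and~\eqref{eq:small} contradicts $u\lll v$.

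For (ii), we may assume by~\eqref{eq:notll} that $u\ll v$. So there is a set $I$ as in Definition~\ref{def:lll} for which $\Alg_{k-1}$ succeeds. For $w\in I$ we have
\[
M(u,v)\cap N^+[w]\subseteq M(w,v)\cup\{w\},\qquad M(u,v)\cap N^-[w]\subseteq M(u,w)\cup\{w\}.
\]
Since $w$ is detached, \eqref{eq:notll} gives a $3F$-dicolouring of each of these sets. By Lemma~\ref{lem:merge}, we can dicolour each of $M(u,v)\cap N^+[I]$ and $M(u,v)\cap N^-[I]$ with $12F$ colours. The rest of $M(u,v)$ takes $F$ colours.
\end{proof}

\begin{lemma}
\label{lem:antichain}
If a set $X$ contains no two vertices with $u\lll v$, then we can find a $122F$-dicolouring of $X$.
\end{lemma}
\begin{proof}
Find $K,K'\subseteq X$ as in Lemma~\ref{lem:dominate}(ii) by exhaustive search. For $x\in K$ and $y\in K'$, the set $X\cap N^+[x]\cap N^-[y]$ is contained in $M(x,y)\cup\{x,y\}$. By Lemma~\ref{lem:lll}(ii), it can be dicoloured with $25F+1\leq26F$ colours. Lemma~\ref{lem:merge} for in-neighbourhoods gives a $58F$-dicolouring of each $X\cap N^+[x]$ with $x\in K$. Lemma~\ref{lem:merge} for out-neighbourhoods then gives a $122F$-dicolouring of $X$.
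\end{proof}

\subsection{Colouring along a longest chain}

A \emph{chain} of length $m\geq0$ is a sequence
\[
p_1\lll q_1\sqsubseteq p_2\lll q_2\sqsubseteq\dots\sqsubseteq p_m\lll q_m.
\]
Fix a longest chain, with this notation. For a vertex $w$, let $h(w)$ be the largest length of any chain whose last vertex $q$ satisfies $q\sqsubseteq w$, or $0$ if there is none. Since $\sqsubset$ is a strict partial order, the chain and the function $h$ can be computed by dynamic programming. We locate $w$ along the fixed chain by
\[
\ell(w)=\max\bigl(\{0\}\cup\{i\mid p_i\sqsubset w\}\bigr),\qquad
r(w)=\min\bigl(\{m+1\}\cup\{i\mid w\sqsubset q_i\}\bigr).
\]

\begin{lemma}
\label{lem:locate}
The following hold for all vertices $w,w'$.
\begin{enumerate}
\item If $r(w)<\ell(w')$, then $w\sqsubset w'$.
\item If $\ell(w)<i<r(w)$, then $w$ is detached from $(p_i,q_i)$.
\item $\ell(w)-1\leq h(w)\leq r(w)$.
\item If $w\lll w'$, then $h(w)<h(w')$.
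\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we have $w\sqsubset q_{r(w)}\sqsubseteq p_{\ell(w')}\sqsubset w'$. Part (ii) follows from the definitions of $\ell$ and $r$. The first $\ell(w)-1$ pairs of the fixed chain give the lower bound in (iii). The upper bound is clear if $r(w)=m+1$. Otherwise, a chain attaining $h(w)$ can be continued by the last $m-r(w)$ pairs of the fixed chain, so $h(w)+m-r(w)\leq m$. For (iv), append the pair $(w,w')$ to a chain attaining $h(w)$.
\end{proof}

Call $w$ \emph{narrow} if $r(w)-\ell(w)\leq2$, and \emph{wide} otherwise. Let $D'$ be obtained from $D$ by adding an arc $(x,y)$ whenever $x\sqsubset y$. By Lemma~\ref{lem:order}, $(R,B)$ is also a witness for $D'$.

\begin{lemma}
\label{lem:narrow}
We can find a $1464F$-dicolouring of the narrow vertices in $D$.
\end{lemma}
\begin{proof}
If $w,w'$ are narrow and $h(w')\geq h(w)+6$, then Lemma~\ref{lem:locate}(iii) gives
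\[
r(w)\leq\ell(w)+2\leq h(w)+3\leq h(w')-3\leq r(w')-3<\ell(w').
\]
So $w\sqsubset w'$, and $(w,w')$ is an arc of $D'$.

Split the digons of $D'$. Divide the narrow vertices into twelve classes, according to their side of the split and the value of $h$ modulo $6$. Within a class, $h$ cannot decrease along an arc of $D$, since such an arc would lie in a digon of $D'$. Hence $h$ is constant on every cycle of $D$ inside a class.

By Lemmas~\ref{lem:locate}(iv) and~\ref{lem:antichain}, we can dicolour every level set of $h$ with $122F$ colours. Within a class, all level sets can share one palette. This uses $12\cdot122F=1464F$ colours.
\end{proof}

\begin{lemma}
\label{lem:wide}
The algorithm $\Alg_{k-1}$ succeeds on the subdigraph of $D'$ induced by the wide vertices.
\end{lemma}
\begin{proof}
Let $I$ be a nonempty set of red wide vertices that is stable in $D'$. It suffices to show that $|I|\leq2a/3$, because the witness then restricts to one of weight less than $(3/2)^{k-1}$.

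No two vertices of $I$ are related by $\sqsubset$, and no vertex is related to itself. By Lemma~\ref{lem:locate}(i), $\ell(w')\leq r(w)$ for all $w,w'\in I$. Thus $s=\max_{w\in I}\ell(w)$ satisfies $\ell(w)\leq s\leq r(w)$ for every $w\in I$.

If $r(w)\geq s+2$, then $\ell(w)<s+1<r(w)$. If $r(w)\leq s+1$, then $\ell(w)\leq s-2$ because $w$ is wide, and so $\ell(w)<s-1<r(w)$. By Lemma~\ref{lem:locate}(ii), the vertices of the first kind are all detached from $(p_{s+1},q_{s+1})$, and those of the second kind are all detached from $(p_{s-1},q_{s-1})$. The set $I$ is also stable in $D$, so Lemma~\ref{lem:lll}(i) shows that there are fewer than $a/3$ vertices of each kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
A dicolouring in $D'$ is also one in $D$. So Lemmas~\ref{lem:narrow} and~\ref{lem:wide} give a $1465F$-dicolouring of $D$. Applying this to both parts from Lemma~\ref{lem:reduce} uses at most $2930F\leq F_k$ colours.

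The relations $\ll$ and $\lll$ are computed with $n^{O(\alpha)}$ steps and calls to $\Alg_{k-1}$. The procedure of Lemma~\ref{lem:merge} is invoked polynomially many times in $n$ and $\alpha$. Altogether, $\Alg_k$ performs $n^{O(\alpha^2)}$ steps and calls to $\Alg_{k-1}$, each call on at most $n$ vertices. The bound on the running time follows by induction.
\end{proof}

\section{Polynomially many colours are necessary}
\label{sec:hard}

We now turn to the lower bound.

\mainhard*

We reduce from $4$-uniform hypergraphs. Their vertex and edge sets carry probability measures, which are uniform in the unweighted case, and we list the vertices of an edge $e$ in a fixed order $e_1,\dots,e_4$. The following is the case $Q=k=2$ of the main theorem of Guruswami and Lee.

\begin{theorem}[{\cite[Theorem~1.1]{GL18}}]
\label{thm:GL}
For every $\varepsilon>0$, there is $\gamma(\varepsilon)>0$ such that it is \NP-hard to distinguish between the following cases for a $4$-uniform hypergraph.
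\begin{description}
\item[\textsc{Yes}:] The vertices can be $2$-coloured so that no edge is monochromatic.
\item[\textsc{No}:] For every vertex set of measure at least $\varepsilon$, the edges contained in it have measure at least $\gamma(\varepsilon)$.
\end{description}
\end{theorem}

Let $c$ be the largest integer less than $(4/3)^j$. Put $\delta_j=1/2$ and, for $t=j,j-1,\dots,1$, define
\[
\varepsilon_t=\delta_t/2^{c+1},\qquad\gamma_t=\gamma(\varepsilon_t),\qquad\delta_{t-1}=\gamma_t\delta_t/8.
\]
These constants depend only on $j$. Given a Boolean formula, apply Theorem~\ref{thm:GL} once for each $\varepsilon_t$. This produces hypergraphs $H_t=(V_t,E_t)$ for $1\leq t\leq j$. They are all \textsc{Yes} instances if the formula is satisfiable, and all \textsc{No} instances, for their respective parameters, if it is not.

\paragraph*{Reduction}
We construct oriented graphs $G_0,\dots,G_j$. Every vertex of $G_t$ has a \emph{label} in $\Lambda_t=V_1\times\dots\times V_t$, and $\Lambda_t$ carries the product measure. The graph $G_0$ is a single vertex, labelled by the empty tuple. For $t\geq1$, we build $G_t$ as follows.
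\begin{enumerate}
\item For each $e\in E_t$, take four disjoint copies $G^{e,1},\dots,G^{e,4}$ of $G_{t-1}$. They form the \emph{block} of $e$.
\item For each $e$, $i$, and $\lambda\in\Lambda_{t-1}$, add all arcs from the vertices labelled $\lambda$ in $G^{e,i}$ to the vertices labelled $\lambda$ in $G^{e,i+1}$. Indices are taken modulo $4$.
\item Order the blocks linearly, and add all arcs from each block to every later block.
\item Give a vertex labelled $\lambda$ in $G^{e,i}$ the new label $(\lambda,e_i)$.
\end{enumerate}
The output $G_j$ has $\prod_t4|E_t|$ vertices, so the reduction takes polynomial time. A stable set of $G_t$ lies in one block, whence $\alpha(G_t)\leq4\alpha(G_{t-1})$ and $\alpha(G_j)\leq4^j$.

\begin{lemma}
\label{lem:complete}
If all the $H_t$ are \textsc{Yes} instances, then $G_j$ is $2$-dicolourable.
\end{lemma}
\begin{proof}
Let $y_t\colon V_t\to\mathbb Z_2$ be a colouring of $H_t$ with no monochromatic edge. Give a vertex of $G_t$ labelled $(v_1,\dots,v_t)$ the colour $y_1(v_1)+\dots+y_t(v_t)$. We show by induction on $t$ that this is a dicolouring; the case $t=0$ is clear.

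A cycle of $G_t$ lies in a single block, say that of $e$. Each $G^{e,i}$ carries the colouring of $G_{t-1}$, possibly with the colours exchanged, so it contains no monochromatic cycle. Any other cycle in the block uses an arc from $G^{e,i}$ to $G^{e,i+1}$ for every $i$. The ends of such an arc have the same colour only if $y_t(e_i)=y_t(e_{i+1})$. This cannot hold for every $i$, since $e$ is not monochromatic.
\end{proof}

Given a dicolouring of $G_t$, the \emph{palette} of a label is the set of colours that appear on vertices with that label. Call a label in $\Lambda_t$ \emph{poor} if its palette has fewer than $(4/3)^t$ colours.

\begin{lemma}
\label{lem:sound}
Suppose that all the $H_t$ are \textsc{No} instances, and let $0\leq t\leq j$. In every $c$-dicolouring of $G_t$, the poor labels have measure at most $\delta_t$.
\end{lemma}
\begin{proof}
For $t=0$, the only label is not poor. Let $t\geq1$, and fix a $c$-dicolouring of $G_t$. Call $e\in E_t$ \emph{bad} for $\lambda\in\Lambda_{t-1}$ if $\lambda$ is poor in at least one of the four copies of $G_{t-1}$ in the block of $e$. By induction, each $e$ is bad for a set of labels of measure at most $4\delta_{t-1}=\gamma_t\delta_t/2$. By Markov's inequality, the labels $\lambda$ whose bad edges have measure at least $\gamma_t$ form a set of measure at most $\delta_t/2$.

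Fix any other $\lambda$. For a set $S$ of fewer than $(4/3)^t$ colours, let $W_S$ be the set of $v\in V_t$ such that $(\lambda,v)$ has palette $S$. We claim that $W_S$ has measure less than $\varepsilon_t$.

Otherwise, $W_S$ contains an edge $e$ that is not bad for $\lambda$. For $1\leq i\leq4$, let $S_i$ be the palette of $\lambda$ in $G^{e,i}$. Then $S_i\subseteq S$ and
\[
|S_i|\geq(4/3)^{t-1}>\tfrac34|S|.
\]
So the four sets $S_i$ have a colour in common. In each $G^{e,i}$, choose a vertex of this colour whose old label is $\lambda$. By step (ii), these vertices form a monochromatic cycle. This contradiction proves the claim.

There are at most $2^c$ choices of $S$. Hence the vertices $v$ for which $(\lambda,v)$ is poor have measure at most $2^c\varepsilon_t=\delta_t/2$. Adding the exceptional labels $\lambda$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
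If the formula is satisfiable, then $G_j$ is $2$-dicolourable by Lemma~\ref{lem:complete}. Suppose that it is not satisfiable. In a $c$-dicolouring of $G_j$ every label would be poor, because $c<(4/3)^j$. This contradicts Lemma~\ref{lem:sound}, as $\delta_j=1/2$. So every dicolouring of $G_j$ uses at least $(4/3)^j$ colours.
\end{proof}

\section{Future directions}
\label{sec:future}

The two proofs have the same shape: changing the independence number by a constant factor changes the number of colours by a constant factor. The constants are far apart, however, and we have not determined the exponent.

\begin{problem}
Assuming $\textsf{P}\neq\NP$, does $\log c(\alpha)/\log\alpha$ converge, and to what limit? In particular, is $c(\alpha)=O(\alpha)$?
\end{problem}

Our algorithm runs in polynomial time for each fixed $\alpha$, and in quasi-polynomial time when $\alpha$ is polylogarithmic in $n$. The exponent grows with $\alpha$ because the algorithm searches exhaustively for final segments of the unknown colour classes.

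\begin{problem}
Can a $2$-dicolourable digraph with independence number $\alpha$ be dicoloured with $\alpha^{O(1)}$ colours in time $f(\alpha)\,n^{O(1)}$ for some function $f$, or even in time $n^{O(1)}$?
\end{problem}

\end{document}
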